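\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,booktabs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{reduction}{Rule}[section]
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\sed}{\mathrm{sed}}
\newcommand{\tO}{\widetilde O}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Linear and Sublinear Kernels for\\ Trivially Perfect and Split Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge modification problem asks whether $k$ edge additions or deletions can bring a graph into a prescribed class. We lower the exponent of the best known kernel for several such problems. For every fixed $\varepsilon>0$, we obtain
\begin{itemize}
\item a $51k$-vertex kernel for the trivially perfect completion problem, where the best bound was quadratic; and
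\item a deterministic $O(k^{3/4+\varepsilon})$-vertex kernel and a randomized $O(k^{3/5+\varepsilon})$-vertex kernel for the completion and edge deletion problems toward split graphs and pseudo-split graphs, where no sublinear bound was known.
\end{itemize}
The first kernel only deletes vertices and adds edges that are in every optimal solution. The others re-encode the instance and may increase the parameter. We also show that the split and pseudo-split problems have no deterministic kernel with $o(\sqrt{k\log k})$ vertices unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{abstract}

\section{Introduction}

Fix a graph class $\mathcal G$. Given a graph $G$ and an integer $k$, the $\mathcal G$ completion problem asks whether at most $k$ added edges turn $G$ into a member of $\mathcal G$. The $\mathcal G$ edge deletion problem asks the same for deleted edges. A \emph{kernel} with $f(k)$ vertices is a polynomial-time algorithm that maps $(G,k)$ to an equivalent instance $(G',k')$ of the same problem, which is either of constant size or has $|V(G')|\le f(k)$. We call the kernel \emph{strict} if $k'\le k$. All our bounds are in terms of the input parameter $k$.

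Cao and Ke~\cite{cao-ke} gave strict kernels for trivially perfect completion and for the problems toward split and pseudo-split graphs. Bathie, Bousquet, and Pierron~\cite{bbp} independently found the same kernel for trivially perfect completion, and a smaller one for split graphs; see also the joint journal version~\cite{bbckp}. We improve on these bounds as shown in Table~\ref{table:results}.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
problem & previous & deterministic & randomized\\
\midrule
trivially perfect completion & $2k^2+2k$ \cite{bbp,cao-ke} & $51k$ & \\
\midrule
split completion (edge deletion) & $11k+O(\sqrt k)$ \cite{bbp} & $O(k^{3/4+\varepsilon})$ & $O(k^{3/5+\varepsilon})$\\
pseudo-split completion (edge deletion) & $O(k^{1.5})$ \cite{cao-ke} & $O(k^{3/4+\varepsilon})$ & $O(k^{3/5+\varepsilon})$\\
clique + independent set deletion & $O(k/\log k)$ \cite{bbp} & $O(k^{3/4+\varepsilon})$ & $O(k^{3/5+\varepsilon})$\\
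\bottomrule
\end{tabular}
\caption{Numbers of vertices. The last two columns are new. Of the new kernels, the one in the first row is strict and the others are not.}
\label{table:results}
\end{table}

Our main result concerns trivially perfect graphs, the graphs with no induced $P_4$ or $C_4$. For the completion problem, Guo~\cite{guo} announced a cubic kernel, and Drange and Pilipczuk~\cite{dp} proved a bound of $O(k^7)$. The quadratic bound of \cite{bbp,cao-ke} was later matched for the deletion and editing versions by Dumas and Perez~\cite{dumas-perez}. Cao and Ke related their kernel to vertex cover, and remarked that they could not obtain a linear kernel from this relation. We obtain one in a different way. We show that whenever a graph has more than $51$ times as many vertices as an optimal solution has edges, one can find a vertex that \emph{no optimal solution touches}. Such a vertex either forces an edge or can be deleted.

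To find it, we compare an unknown optimal solution with a solution of our own. Approximate solutions have led to linear kernels before, e.g., for feedback arc set in tournaments~\cite{bessy}. We do not have a constant-factor approximation for trivially perfect completion, but a partial solution suffices. It arranges the upper part of the graph and leaves the lower parts unsolved. An exchange argument, which borrows the lower parts from the optimal solution, then locates the vertex.

We next turn to split and pseudo-split graphs. Here a solution is essentially a clique. We show that all relevant cliques are within distance $O(\sqrt k)$ of one vertex set, and that a graph with $O(k)$ edges determines which sets are cliques. We check a candidate with a small circuit, and turn this circuit into a graph. Kernelization by such re-encoding is due to Sheng and Xiao~\cite{sheng-xiao}, and was developed for $H$-free edge modification by Tian, Pan, and Xiao~\cite{tpx}. Their theorems do not cover the classes studied here, but we use versions of their matrix tests and table reads. Our algorithm also gives a polynomially sublinear number of vertices for clique + independent set deletion, as asked in \cite[Open Problem 1]{bbp}; the definition of a kernel there does not require strictness.

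Bathie et al.\ also raised the possibility of $O(\sqrt k)$ vertices for that problem. In Section~\ref{sec:lower} we rule this out for deterministic kernels, for all problems in the last three rows of Table~\ref{table:results}, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. We do not close the gap between the exponent $1/2$ and our upper bounds, and we do not know whether the sublinear kernels can be made strict.

\section{Preliminaries}

Graphs are finite, simple, and undirected. We write $V=V(G)$ for the vertex set of the input graph, and $e(H)$ for the number of edges of a graph $H$. Open neighborhoods, closed neighborhoods, and degrees in $H$ are denoted by $N_H(v)$, $N_H[v]$, and $d_H(v)$; without a subscript they refer to $G$. A set is \emph{complete} to a disjoint set if all edges between them are present. A vertex is \emph{simplicial} if its neighborhood is a clique, and \emph{universal} if it is adjacent to all other vertices. Two sets are \emph{nested} if one contains the other, and $\sd$ denotes symmetric difference. The notation $\tO$ hides factors polylogarithmic in $k$.

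A reduction rule is \emph{safe} if it preserves the answer. A \emph{randomized kernel} always meets its time and size bounds, always maps a no-instance to a no-instance, and maps a yes-instance to a yes-instance with probability at least $9/10$.

\section{Trivially perfect completion}

We use the following characterization.

\begin{theorem}[\cite{wolk,yan}]\label{thm:nested}
A graph is trivially perfect if and only if every two adjacent vertices have nested closed neighborhoods.
\end{theorem}

It follows that the class is closed under taking induced subgraphs, taking disjoint unions, and adding a universal vertex. It is also closed under \emph{substitution for a simplicial vertex} $z$, which replaces $z$ by a trivially perfect graph complete to the neighborhood of $z$. Indeed, the closed neighborhood of $z$ is contained in that of each of its neighbors, and the new vertices inherit this property.

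A \emph{completion} of $G$ is a trivially perfect graph $H$ on $V$ with $E(G)\subseteq E(H)$. It is \emph{optimal} if it has the fewest edges, and then $\opt(G)=e(H)-e(G)$. A vertex $z$ is \emph{intact} in $H$ if $N_H[z]=N[z]$.

\begin{lemma}[{\cite[Lemma 4.4]{cao-ke}}; see also \cite{bbp,guo}]\label{lem:delete}
If a vertex $w$ is in no induced $P_4$ or $C_4$, then $\opt(G-w)=\opt(G)$.
\end{lemma}

An intact vertex forces edges even far away from itself. For a vertex $z$, let
\[
X(z)=\{x\in N(z)\mid N[x]\not\subseteq N[z]\}.
\]
For $x\in X(z)$, let $R_z(x)$ consist of $N[z]$ and all components of $G-N[z]$ that contain a neighbor of $x$. Note that $N[x]\subseteq R_z(x)$.

\begin{lemma}\label{lem:intact}
If $z$ is intact in a completion $H$, then $R_z(x)\subseteq N_H[x]$ for every $x\in X(z)$.
\end{lemma}
\begin{proof}
Since $N_H[x]\not\subseteq N[z]=N_H[z]$, Theorem~\ref{thm:nested} gives $N[z]\subseteq N_H[x]$. Let $v\in N_H[x]\setminus N[z]$. Then $z\in N_H[x]\setminus N_H[v]$, and hence $N[v]\subseteq N_H[v]\subseteq N_H[x]$. Thus, if $N_H[x]$ meets a component of $G-N[z]$, it contains that component.
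\end{proof}

We now define partial solutions. A \emph{decomposition} of $G$ is produced as follows. The vertex sets of the components of $G$ are \emph{branches}. Each branch $K$ is either declared \emph{final} or given a \emph{pivot} $x\in K$. In the second case, the vertex sets of the components of $G[K]-x$ are again branches, the \emph{children} of $K$. We say that $x$ is \emph{above} the other vertices of $K$, and that they are \emph{below} $x$. Every edge of $G$ lies inside a final branch or joins a pivot to a vertex below it.

A \emph{fill pair} is a pair $xv\notin E(G)$ with $x$ above $v$. For $U\subseteq V$, let $c(U)$ be the number of fill pairs whose lower end is in $U$. Nothing is charged for pairs inside a final branch. A \emph{scaffold} is a decomposition together with a set $Z$ of pivots such that
\begin{enumerate}[(S1)]
\item no vertex of $Z$ is an end of a fill pair; and
\item if $x$ is above $z\in Z$, then $N[x]$ is not a proper subset of $N[z]$.
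\end{enumerate}
By (S1), the neighbors of $z\in Z$ are exactly the vertices above or below it.

\begin{lemma}\label{lem:scaffold}
In polynomial time we can find a scaffold with $|V\setminus Z|+4c(V)\le 51\,\opt(G)$.
\end{lemma}
\begin{proof}
We set up a weighted hitting set instance. Its elements are the vertices of $G$, of weight $1$, and the missing edges of $G$, of weight $15$. The sets to be hit are
\begin{enumerate}[(a)]
\item $\{z,z'\}$, for each edge $zz'$ such that $N[z]$ and $N[z']$ are not nested; and
\item $\{z,\,xv',\,x'v\}$, for all $z\in V$, all $x,x'\in X(z)$, all $v\in R_z(x)\setminus N[x']$, and all $v'\in R_z(x')\setminus N[x]$. We allow $x=x'$ and $v=v'$.
\end{enumerate}
The added edges of an optimal completion $H$, together with their ends, hit all these sets. For (a) this is Theorem~\ref{thm:nested}. For (b), suppose that $z$ is intact. By Lemma~\ref{lem:intact}, the vertices $x$ and $x'$ are equal or adjacent in $H$, and $v\in N_H[x]$ and $v'\in N_H[x']$. As $N_H[x]$ and $N_H[x']$ are nested, $H$ contains $xv'$ or $x'v$.

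This hitting set has weight at most $17\,\opt(G)$. All sets have at most three elements, so the minimum weight can be approximated within a factor of three in polynomial time~\cite{bye}. We get a hitting set, consisting of a set $Y$ of vertices and a set $F$ of missing edges, with
\[
|Y|+15|F|\le 51\,\opt(G).
\]
Write $N^+[x]$ for the closed neighborhood of $x$ in $G+F$. Since the sets (b) are hit,
\begin{equation}\label{eq:either}
R_z(x')\subseteq N^+[x]\quad\text{or}\quad R_z(x)\subseteq N^+[x']
\qquad\text{for all } z\notin Y \text{ and } x,x'\in X(z).
\end{equation}
Taking $x'=x$ shows that $R_z(x)\subseteq N^+[x]$.

We build the decomposition from the top. A branch $K$ is final if $K\subseteq Y$. Otherwise, let $z$ be a vertex of $K\setminus Y$ with the largest degree in $G$. If $K\subseteq N[z]$, then the pivot is $z$, and it is the upper end of no fill pair.

Suppose that $K\not\subseteq N[z]$. For each $v\in K\setminus N[z]$, take a path from $v$ to $z$ in $G[K]$, and let $x_v$ be its first vertex in $N[z]$. Then $x_v\in X(z)\cap K$ and $v\in R_z(x_v)$. As the pivot we choose a vertex $x\in X(z)\cap K$ that maximizes $|N^+[x]\cap K|$. Let $f$ be the number of pairs of $F$ between $x$ and $K$, and let $U=K\setminus N^+[x]$. We claim that $|U|\le 2f$.

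Assume that $U\neq\emptyset$. The set $U$ is disjoint from $N[z]$, because $N[z]\subseteq R_z(x)\subseteq N^+[x]$. Each $v\in U$ lies in $R_z(x_v)\setminus N^+[x]$, so \eqref{eq:either} gives $N[x]\subseteq R_z(x)\subseteq N^+[x_v]$. Again by \eqref{eq:either}, for all $v,v'\in U$ we have $v'\in N^+[x_v]$ or $v\in N^+[x_{v'}]$. By averaging, there is $v\in U$ such that $N^+[x_v]$ contains at least half of $U$. Therefore,
\[
|N[x]\cap K|+|U|/2\le |N^+[x_v]\cap K|\le |N^+[x]\cap K|=|N[x]\cap K|+f,
\]
which proves the claim. Hence $x$ is the upper end of $f+|U|\le 3f$ fill pairs. A pair of $F$ is counted for at most one pivot, so $c(V)\le 3|F|$.

Let $Z$ be the set of vertices outside $Y$ that are in no fill pair. They are pivots, because final branches lie in $Y$, and (S1) holds. Consider again a branch $K$ that is not final, its chosen vertex $z$, and its pivot $x$. As the sets (a) are hit and $z$ has the largest degree,
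\begin{equation}\label{eq:top}
N[z']\subseteq N[z]\qquad\text{for all } z'\in (K\setminus Y)\cap N[z].
\end{equation}
If $N[x]\subsetneq N[z']$ for some $z'\in K\cap Z$, then $z\in N[x]\subseteq N[z']$, and \eqref{eq:top} gives $N[x]\subsetneq N[z]$. This is impossible, since $x=z$ or $x\in X(z)$. So (S2) holds. Moreover, \eqref{eq:top} shows that $X(z)\cap K\subseteq Y$, so the upper end of every fill pair is in $Y$. Consequently,
\[
|V\setminus Z|+4c(V)\le |Y|+5c(V)\le |Y|+15|F|\le 51\,\opt(G).\qedhere
\]
\end{proof}

Fix a scaffold. Branches are \emph{siblings} if they are children of the same branch, or if they are all components of $G$. A \emph{bunch} is a union of one or more sibling branches; in particular, $V$ is a bunch. For a bunch $A$, let $P(A)$ be the set of pivots outside $A$ that are above a vertex of $A$. Each of them is above all of $A$, and $P(A)$ contains every neighbor of $A$ outside $A$.

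For the next two lemmas, let $H$ be an optimal completion, and let $Z_H$ be the set of vertices of $Z$ that are intact in $H$. If $x$ is above $z\in Z$, then $N[x]=N[z]$ or $x\in X(z)$, by (S1) and (S2). Hence, by Lemma~\ref{lem:intact},
\begin{equation}\label{eq:above}
N[z]\subseteq N_H[x]\qquad\text{whenever $x$ is above } z\in Z_H.
\end{equation}
The following exchange lemma says that $H$ cannot touch many vertices of $Z$ in a region where the scaffold is cheap.

\begin{lemma}\label{lem:exchange}
Let $A$ be a bunch such that $A=V$ or $A\cap Z_H\ne\emptyset$. Let $B$ be either empty, or a bunch contained in $A$ that is complete to $P(B)$ in $H$. Then $A\setminus B$ contains at most $2c(A\setminus B)$ vertices of $Z\setminus Z_H$.
\end{lemma}
\begin{proof}
Let $H'$ be the graph on $V$ with the following edges:
\begin{itemize}
\item the edges of $H$ inside $V\setminus A$, inside $B$, and inside each final branch contained in $A\setminus B$;
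\item all edges between a pivot in $A\setminus B$ and the vertices below it; and
\item all edges between $P(A)$ and $A$.
\end{itemize}
Then $E(G)\subseteq E(H')$. The graph $H'[A]$ is built from induced subgraphs of $H$ by taking disjoint unions and adding universal vertices, so it is trivially perfect. If $A\ne V$, take $z\in A\cap Z_H$. Its neighborhood in $H[(V\setminus A)\cup\{z\}]$ is $P(A)$, which is a clique of $H$ by \eqref{eq:above}. Substituting $H'[A]$ for this simplicial vertex gives $H'$. In either case, $H'$ is a completion of $G$.

An edge of $H'$ that is not in $H$ is a fill pair $xv$ with upper end $x\notin B$ and lower end $v\in A$. We cannot have $v\in B$, since then $x\in P(B)$ and $xv\in E(H)$. So $|E(H')\setminus E(H)|\le c(A\setminus B)$, and by optimality $|E(H)\setminus E(H')|\le c(A\setminus B)$ as well.

By (S1), every vertex of $Z$ in $A\setminus B$ is intact in $H'$. If it is not intact in $H$, it is therefore an end of an edge in $E(H)\setminus E(H')$. The bound follows.
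\end{proof}

\begin{lemma}\label{lem:inner}
Every bunch $A$ that meets $Z_H$ contains a bunch $B\supseteq A\cap Z_H$ that is complete to $P(B)$ in $H$ and is either
\begin{enumerate}[i)]
\item a single branch whose pivot is in $Z_H$; or
\item a union of at least two sibling branches, each of which meets $Z_H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ be a minimal bunch with $A\cap Z_H\subseteq B\subseteq A$. Each of its branches meets $Z_H$. If $B$ is a single branch, then it is not final, and its pivot $z$ is in $Z_H$; otherwise $B\setminus\{z\}$ would be a smaller choice. Then $B\subseteq N[z]$, and \eqref{eq:above} shows that $B$ is complete to $P(B)$ in $H$.

Otherwise, let $x\in P(B)$, and let $K$ be one of the branches forming $B$. Take $z\in K\cap Z_H$, and take $z'\in Z_H$ from another of these branches. The set $K$ is connected and disjoint from $N[z']$, and $x$ is adjacent to both $z$ and $z'$. Hence $x\in X(z')$ and $K\subseteq R_{z'}(x)$. Lemma~\ref{lem:intact} gives $K\subseteq N_H[x]$.
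\end{proof}

We can now descend to a vertex of $Z_H$ without knowing $H$.

\begin{lemma}\label{lem:find}
Given a scaffold with $|Z|>4c(V)$, we can find in polynomial time a vertex that is intact in every optimal completion of $G$.
\end{lemma}
\begin{proof}
Let $\Phi(U)=|Z\cap U|-2c(U)$; this function is additive on disjoint sets. Starting from $A=V$, we maintain a bunch $A$ such that
\begin{itemize}
\item $|Z\cap A|>4c(A)$; and
\item $A=V$, or $A$ meets $Z_H$ for every optimal completion $H$.
\end{itemize}
Among the bunches contained in $A$, let $A'$ have the largest value of $\Phi$ and, subject to this, the fewest vertices. Then
\begin{equation}\label{eq:phi}
\Phi(A')\ge\Phi(A)>2c(A).
\end{equation}
To find $A'$, it suffices to try, for each family of siblings, the union of those members that lie in $A$ and have positive $\Phi$.

Let $H$ be any optimal completion. By Lemma~\ref{lem:exchange} with $B=\emptyset$, at most $2c(A)$ vertices of $Z\cap A$ are outside $Z_H$. By \eqref{eq:phi}, we have $|Z\cap A'|>2c(A)$, so $A'$ meets $Z_H$. Let $B$ be the bunch that Lemma~\ref{lem:inner} gives for $A'$. As $A'\setminus B$ is disjoint from $Z_H$, Lemma~\ref{lem:exchange}, applied to $A'$ and $B$, says that $\Phi(A'\setminus B)\le0$. Thus $\Phi(B)\ge\Phi(A')$, and $B=A'$ by the choice of $A'$.

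The bunch $A'$ does not depend on $H$. If it is a single branch, then its pivot is in $Z_H$ for every optimal $H$, and we return this pivot. Otherwise, each of the two or more branches forming $A'$ meets $Z_H$ for every optimal $H$. By \eqref{eq:phi},
\[
|Z\cap A'|>2c(A)+2c(A')\ge4c(A'),
\]
so one of these branches $K$ has $|Z\cap K|>4c(K)$. We replace $A$ by its proper subset $K$ and repeat.
\end{proof}

Our algorithm has a single rule.

\begin{reduction}\label{rule:tp}
Compute the scaffold of Lemma~\ref{lem:scaffold}. If $|Z|>4c(V)$, let $w$ be the vertex of Lemma~\ref{lem:find}, and proceed as follows.
\begin{enumerate}[i)]
\item If $w$ is on an induced path or cycle $v_1v_2v_3v_4$, add the one of $v_1v_3$ and $v_2v_4$ that is not incident to $w$, and decrease $k$ by one.
\item Otherwise, delete $w$.
\end{enumerate}
\end{reduction}
\begin{proof}[Safeness of Rule~\ref{rule:tp}]
By Theorem~\ref{thm:nested}, applied to $v_2$ and $v_3$, every completion contains $v_1v_3$ or $v_2v_4$. No optimal completion contains the one incident to $w$. So every optimal completion contains the other, and adding it lowers the optimum by exactly one. The second case is Lemma~\ref{lem:delete}.
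\end{proof}

\begin{theorem}\label{thm:tp}
The trivially perfect completion problem has a strict kernel with $51k$ vertices.
\end{theorem}
\begin{proof}
Apply Rule~\ref{rule:tp} as long as it changes the graph. Each application adds an edge or deletes a vertex, so this takes polynomial time. At the end $|Z|\le4c(V)$, and Lemma~\ref{lem:scaffold} gives $|V|\le51\,\opt(G)$. We return $(G,k)$ if $|V|\le51k$, and a trivial no-instance otherwise.
\end{proof}

\section{Split edge deletion and split completion}\label{sec:split}

A graph is \emph{split} if removing some clique leaves no edges. The class is closed under complementation, so it suffices to treat edge deletion. Let $\sed(G)$ be the minimum of $e(G-C)$ over all cliques $C$, and call a clique $C$ \emph{valid} if $e(G-C)\le k$. The question is whether a valid clique exists. After running the kernel of \cite{cao-ke}, we may assume that $|V|=k^{O(1)}$. We may also assume that $k$ exceeds any given constant.

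For $X\subseteq V$, let $\bar e(X)$ be the number of nonadjacent pairs in $X$. Counting degrees gives the identity underlying the split editing algorithm of Hammer and Simeone~\cite{hs}:
\begin{equation}\label{eq:degree}
e(G-X)+\bar e(X)=e(G)-\sum_{v\in X}d(v)+\binom{|X|}{2}.
\end{equation}

For disjoint sets $K,J\subseteq V$, the \emph{defect graph} $\Delta$ has vertex set $K\cup J$. Its edges are the edges of $G$ inside $J$, and the nonadjacent pairs of $G[K\cup J]$ with at least one end in $K$.

\begin{lemma}\label{lem:sparse}
In polynomial time we can either conclude that there is no valid clique, or find disjoint sets $K$ and $J$ with $e(\Delta)=O(k)$ such that every valid clique $C$ satisfies
\[
C\subseteq K\cup J,\qquad |C\sd K|=O(\sqrt k),\qquad |K\setminus C|\cdot|J|=O(k).
\]
\end{lemma}
\begin{proof}
Find a set $X$ minimizing \eqref{eq:degree} by trying, for each size, the vertices of largest degree. If the minimum exceeds $k$, there is no valid clique. Otherwise, let $W=\{v\mid e(G-N[v])\le k\}$, which contains every valid clique. Put $C_1=W\cap X$, $I_1=W\setminus X$, and $t=|I_1|$. For $a\in C_1$, let $d_a=|N(a)\cap I_1|$. For $b\in I_1$, the set $C_1\setminus N(b)$ spans at most $k$ edges and at most $k$ nonadjacent pairs, so it has $O(\sqrt k)$ vertices.

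There are $\sum_a d_a(t-d_a)$ triples $(a,b,b')\in C_1\times I_1\times I_1$ with $ab\notin E(G)$ and $ab'\in E(G)$. At most $kt$ of them have $bb'\notin E(G)$, because $ab'$ is then an edge of $G-N[b]$. At most $\min(2k,t^2)\cdot O(\sqrt k)=O(kt)$ of them have $bb'\in E(G)$. Hence
\begin{equation}\label{eq:min}
\sum_{a\in C_1}\min(d_a,t-d_a)=O(k).
\end{equation}
Let $L=\{a\in C_1\mid d_a<t/2\}$. If $L\ne\emptyset$, some $b\in I_1$ is nonadjacent to at least half of $L$; thus $|L|=O(\sqrt k)$. Set $K=C_1\setminus L$ and $J=I_1\cup L$. The graph $\Delta$ has at most $k$ edges inside $I_1$, at most $k+|L|^2$ edges inside $C_1$, and by \eqref{eq:min} it has $O(k)$ edges between them.

Let $C$ be a valid clique, $A=K\setminus C$, and $B=C\cap J$. The set $B$ is a clique of $\Delta$, so $|B|=O(\sqrt k)$. Each pair inside $A$, or between $A$ and $J\setminus B$, is an edge of $\Delta$ or of $G-C$. So $|A|=O(\sqrt k)$ and $|A||J|=|A||J\setminus B|+|A||B|=O(k)$.
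\end{proof}

Fix such $K$ and $J$, and let $u=O(\sqrt k)$ be the bound on $|C\sd K|$. Let $V_0$ consist of the non-isolated vertices of $\Delta$, together with five isolated vertices of $\Delta$ in $J$ that have the largest degrees in $G$ (all of them, if there are fewer). Then $|V_0|=O(k)$. A valid clique $C$ is \emph{normal} if $C\sd K\subseteq V_0$.

\begin{proposition}\label{prop:normal}
For every valid clique there is a normal clique that is at least as large.
\end{proposition}
\begin{proof}
A vertex of $K$ that is isolated in $\Delta$ is universal in $G[K\cup J]$, and can be added to the clique. The vertices of $J$ that are isolated in $\Delta$ all have neighborhood $K$ in $G[K\cup J]$. The clique contains at most one of them, and by \eqref{eq:degree} we can replace it by one of largest degree.
\end{proof}

The \emph{label} of $v\in V_0$ consists of its side ($K$ or $J$), its degree in $G$, and its rank among the vertices of $V_0$ with the same side and degree. A label has $O(\log k)$ bits, and we identify a vertex with its label. A normal clique $C$ is described by the at most $u$ labels in $C\sd K$. From these labels, \eqref{eq:degree} yields $e(G-C)$. What remains is to check that a given list describes a clique.

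We use the following model. A \emph{verifier} is a Boolean circuit of fan-in two, with ordinary inputs and \emph{guessed} inputs, together with a set of pairs of distinct gates, called \emph{conflicts}. It \emph{accepts} an input if, for some guess, the output is $1$ and no conflict has both of its gates equal to $1$. Its \emph{size} is the number of gates, including inputs. Conflicts are not counted.

Conjunctions and disjunctions of verifiers have size linear in the total size: to switch off the conflicts of a verifier, we place them on the conjunctions of its gates with a guessed switch. Sorting networks~\cite{batcher} sort a list of total length $t=k^{O(1)}$ with $\tO(t)$ gates. Within the same bound we can mark the entries of one list that occur in another, and hence test containment and compute indicator vectors. Lists are padded with blanks as needed. All verifiers below are constructed in polynomial time.

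The next lemma is why conflicts are free: they only affect the edges of the output.

\begin{lemma}\label{lem:graph}
From a verifier of size $\sigma$ we can construct
\begin{enumerate}[i)]
\item a $\sigma$-partite graph $\Gamma$, with at most four vertices per part, that has a clique of order $\sigma$ if and only if the verifier accepts some input; and
\item a graph $G'$ on $24\sigma$ vertices and an integer $k'\ge0$ such that $\sed(G')\le k'$ if the verifier accepts some input, and $\sed(G')\ge k'+3$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
There is one part for each gate. Its vertices are the consistent assignments to this gate and its immediate predecessors, where the output gate must get $1$. Vertices of different parts are adjacent if their assignments agree and together violate no conflict. The cliques of order $\sigma$ are exactly the accepting computations.

For ii), pad $\Gamma$ with isolated vertices to order $\nu=4\sigma$. Add an independent set $I$ of $2\nu$ vertices, and join each vertex of $\Gamma$ to as many of them as needed to make its degree $2\nu$. The graph now has $m=2\nu^2-e(\Gamma)$ edges. Finally, add a clique $Q$ of $3\nu$ vertices that is complete to $V(\Gamma)$ and has no neighbor in $I$. Let $f(j)=m-2\nu j+\binom j2$ and $k'=f(\sigma)$. For $0\le j<\nu$ we have $f(j)-f(j+1)=2\nu-j\ge3$, and $f(\nu)\ge0$.

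A maximal clique $C$ of $G'$ either meets $I$, or consists of $Q$ and a clique of $\Gamma$ of some order $j$. In the first case $C$ avoids $Q$, so $e(G'-C)\ge\binom{3\nu}2\ge m+3\ge k'+3$. In the second case $e(G'-C)=f(j)$.
\end{proof}

We need two tools, Lemmas~\ref{lem:block} and~\ref{lem:table}. They are versions of the matrix tests and batched reads of Tian, Pan, and Xiao~\cite{tpx}, and we prove them in the form we use. Spreading reads by an expander goes back to batch codes~\cite{ikos}.

\begin{lemma}\label{lem:block}
Fix a $0/1$ matrix with $p$ columns, whose rows are divided into $g$ blocks of at most $r$ rows. There is a verifier of size $O(r+gp)$ that, given indicator vectors of one block, of a set of rows within this block, and of a set of columns, accepts if and only if all selected entries are $0$.
\end{lemma}
\begin{proof}
For each block $\gamma$ and each column $j$, add a gate $y_{\gamma j}$ saying that both are selected. Let the $i$th row input conflict with $y_{\gamma j}$ when the $i$th row of block $\gamma$ has a $1$ in column $j$.
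\end{proof}

\begin{theorem}[\cite{guv}]\label{thm:guv}
Fix $\alpha>0$. Given $1\le q\le m$ with $m\ge2$, one can construct in time polynomial in $m$ a bipartite graph with $m$ left vertices, left degree $d\le(2\log m)^{O(1)}$, and at most $d^2q^{1+\alpha}$ right vertices, in which every set $S$ of at most $q$ left vertices has at least $|S|$ neighbors.
\end{theorem}

From now on, $\alpha>0$ is a fixed constant.

\begin{lemma}\label{lem:table}
Fix a table of nonempty strings, called records, of total length $t$ and maximum length $b$, and an integer $q\ge1$, where $t,q=k^{O(1)}$. There is a verifier of size $\tO\big(q^{\alpha}(\sqrt{qt}+qb)\big)$ that accepts a list of at most $q$ strings if and only if all of them are records.
\end{lemma}
\begin{proof}
Group the records by length, up to a factor of two, and pad them. At the cost of a logarithmic factor, we may assume that there are $m$ records, all of length $b$, with $mb=O(t)$.

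First consider a single string. Take the matrix with a row for each record and a column for each pair $(i,\beta)$ of a position and a bit; the entry is $1$ if the $i$th bit of the record differs from $\beta$. Guess one row, and select the $b$ columns that describe the string. With blocks of $\lceil\sqrt{mb}\rceil$ rows, Lemma~\ref{lem:block} gives size $\tO(\sqrt{mb}+b)$.

In general we may assume that $2\le q\le m$. Take the graph of Theorem~\ref{thm:guv} with the records on the left, and let $M=\tO(q^{1+\alpha})$ be the number of right vertices. The neighbors of the $j$th right vertex form a subtable with $m_j$ records, and $\sum_j m_j=\tO(m)$. Guess and verify one record from each nonempty subtable, and check by sorting that every input string is among them. By Hall's theorem, any $q$ records can be obtained in this way. By the Cauchy--Schwarz inequality, the size is
\[
\tO\Big(\sum_j\big(\sqrt{m_jb}+b\big)\Big)=\tO\big(\sqrt{Mmb}+Mb\big).\qedhere
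\]
\end{proof}

To \emph{fetch} records means to guess them and verify them by Lemma~\ref{lem:table}. A \emph{tester} is a verifier whose input is a list $U$ of at most $u$ strings, and which accepts only if these are labels of distinct vertices of $V_0$ and $K\sd U$ is a clique. In the next two proofs we write
\[
A=U\cap K,\qquad B=U\cap J,\qquad C=(K\setminus A)\cup B.
\]
Distinctness is checked by sorting. The \emph{record of a vertex} consists of its label and the labels of its neighbors in $\Delta$. These records have total length $\tO(k)$.

\begin{lemma}\label{lem:det}
We can construct a tester of size $\tO(k^{3/4+\alpha})$ that accepts $C\sd K$ for every normal clique $C$.
\end{lemma}
\begin{proof}
Call a vertex of $V_0$ \emph{heavy} if its degree in $\Delta$ exceeds $k^{1/4}$, and \emph{light} otherwise. There are $O(k^{3/4})$ heavy vertices. Comparing $U$ with their list gives, for each heavy vertex, a gate saying that it is in $C$. Two such gates conflict if their vertices are nonadjacent in $G$. For all other entries of $U$, fetch their records from the table of light vertices. This certifies their labels. It takes $\tO(k^{3/4+\alpha})$ gates, as we fetch $O(\sqrt k)$ records of length $\tO(k^{1/4})$. Mark the entries of these records that occur in $U$.

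It remains to check the pairs in $C$ with a light end. For those inside $J$, check that every light vertex of $B$ has exactly $|B|-1$ members of $B$ among its neighbors in $\Delta$. For the others, let $E'$ be the set of edges of $\Delta$ that have a light end and have an end in $K$. We must check that no edge of $E'$ lies inside $C$.

Let $x_v$ indicate that $v\in U$. Membership in $C$ is indicated by $x_v$ for $v\in J$, and by $1-x_v$ for $v\in K$. So the number of edges of $E'$ inside $C$ has the form
\[
\beta+\sum_{v}\beta_vx_v+\sum_{vv'\in E'}\pm x_vx_{v'},
\]
with known integer coefficients of $O(\log k)$ bits. We store $\beta_v$ in the record of $v$ if $v$ is light, and in the circuit if $v$ is heavy. We assign each edge of $E'$ to one light end, and note its sign in the record of that end. The expression can then be evaluated from the marked records with $\tO(k^{3/4})$ gates, and we require it to be zero.
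\end{proof}

Randomness lets us fetch fewer records. If $B$ has many light vertices, a sparse sample contains one of them, and then $B$ lies in the small neighborhood of a sampled vertex.

\begin{lemma}\label{lem:rand}
There is a randomized construction of a tester of size $\tO(k^{3/5+\alpha})$ such that, for each normal clique $C$, the tester accepts $C\sd K$ with probability $1-O(1/\log k)$.
\end{lemma}
\begin{proof}
Let $D=\lceil k^{2/5}\rceil$ and $\ell=\lceil k^{1/5}\rceil$. If $|J|\le k^{3/5}$, all vertices of $J\cap V_0$ are \emph{heavy}. Otherwise, those of degree greater than $D$ in $\Delta$ are heavy, and the others are \emph{light}. The ends of a maximal matching of $\Delta[K]$ are also heavy. We may assume that this matching has at most $u$ edges, as otherwise no valid clique exists. Thus there are $O(k^{3/5})$ heavy vertices.

By Lemma~\ref{lem:sparse}, we can require $|A|\le s$ for a positive integer $s=O(\sqrt k)$, and we can take $s=O(D)$ if there is a light vertex. The tester has four parts.

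\emph{Labels in $A$.} Let $C$ be a valid clique and $a\in A$. Then $d(a)$ differs from $|C|$ by at most $d_\Delta(a)+d_{G-C}(a)$, and $|C|$ differs from $|K|$ by at most $u$. So the numbers $\delta(a)=1+\big|d(a)-|K|\big|$ sum to $O(k)$ over $A$. Hence $A$ has $O(\min(\sqrt k,k/2^j))$ vertices with $2^j\le\delta(a)<2^{j+1}$. For each $j$, make a table of the $O(2^j)$ degrees in this range, listing with each degree the number of vertices of $K\cap V_0$ that have it. We fetch from these tables and check that the rank in each label of $A$ is in range. This certifies the labels in $A$ with $\tO(k^{1/2+\alpha})$ gates.

\emph{A filter for $A$.} We combine hashing with a superimposed code in the sense of \cite{ks}. Choose a random map $h$ from $K\cap V_0$ to $s$ buckets, and let $\lambda=\lceil\log k\rceil$. View labels as integers below $2^\beta$, where $\beta=O(\log k)$, and let $\Pi$ be the set of the first $\lambda\beta$ primes. The tester guesses a distribution of $A$ into the buckets, with at most $\lambda$ labels in each. For each bucket $i$, prime $p\in\Pi$, and residue $r$ modulo $p$, the \emph{filter gate} $(i,p,r)$ says that some label in bucket $i$ is congruent to $r$ modulo $p$. All this takes $\tO(s)$ gates.

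We say that a vertex $v$ \emph{demands} the gates $(h(a),p,a\bmod p)$, for all $a\in N_\Delta(v)\cap K$ and $p\in\Pi$. Two distinct labels are congruent modulo fewer than $\beta$ primes. Hence, whatever the guess, if all gates demanded by $v$ are $1$, then $N_\Delta(v)\cap K\subseteq A$. The converse holds when $A$ is distributed according to $h$. For a fixed $A$, this distribution is allowed with probability at least $1-s/\lambda!=1-O(1/k)$.

\emph{Heavy vertices.} As before, compute for each heavy vertex $v$ a gate saying that $v\in C$. It conflicts with the gates of the heavy non-neighbors of $v$, and with the negations of the filter gates that $v$ demands. Since the heavy vertices cover all edges of $\Delta[K]$, this excludes every nonadjacent pair in $C$ that has no light end.

\emph{Light vertices.} If all entries of $B$ are heavy, nothing more is needed. Otherwise we require $|B|\le D+1$. We must certify the remaining labels of $B$, and check that
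\begin{equation}\label{eq:light}
B\subseteq N_\Delta[b]\quad\text{and}\quad N_\Delta(b)\cap K\subseteq A\qquad\text{for every light } b\in B.
\end{equation}
The tester may use either of two methods.

The first method applies if $B$ has at most $\ell$ light vertices. It fetches their records and checks \eqref{eq:light} for each by sorting. As $|A|+|B|=O(D)$, it takes $\tO(k^\alpha(\sqrt{k\ell}+\ell D))=\tO(k^{3/5+\alpha})$ gates.

For the second method, the construction samples each light vertex independently with probability $(\ln k)/\ell$. For a sampled vertex $v$, enumerate $N_\Delta[v]\cap J$ as $v_1,v_2,\dots$. Form a matrix with a row $(v,i)$ for each such $v_i$. Its $\tO(D)$ columns are the positions $1,\dots,D+1$ and the filter gates. Row $(v,i)$ has a $1$ at each position $j\ne i$ such that $v_j$ is a non-neighbor of $v_i$, and at each filter gate that $v_i$ demands.

The expected number of rows is $O(k^{4/5}\log k)$. If there are more than $k^{4/5}\log^2k$ rows, which has probability $O(1/\log k)$, we omit the second method. Otherwise, pack the rows greedily into $\tO(k^{1/5})$ blocks of $O(k^{3/5})$ rows, keeping the rows of each $v$ consecutive in one block. Append their location to the record of $v$.

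The tester fetches the record of one sampled vertex $v$ and checks that $B\subseteq N_\Delta[v]$, which certifies the labels in $B$. It selects the rows $(v,i)$ and the positions $i$ with $v_i\in B$, and the filter gates with value $0$. It then checks by Lemma~\ref{lem:block} that all selected entries are $0$, using $\tO(k^{3/5}+k^{1/5}D)=\tO(k^{3/5})$ gates. The check succeeds exactly when $B$ is a clique and all gates demanded by its members are $1$, and this implies \eqref{eq:light}.

For all random choices, we have built a tester. Now fix a normal clique. If $B$ has more than $\ell$ light vertices, then one of them is sampled with probability at least $1-1/k$, and it can serve as $v$. So the clique is accepted unless a bucket overflows, the matrix has too many rows, or the sample misses such a $B$. These events have total probability $O(1/\log k)$.
\end{proof}

\begin{theorem}\label{thm:split}
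For every $\varepsilon>0$, split edge deletion and split completion have deterministic kernels with $O(k^{3/4+\varepsilon})$ vertices and randomized kernels with $O(k^{3/5+\varepsilon})$ vertices.
\end{theorem}
\begin{proof}
Let $\alpha=\varepsilon/2$, and take the tester of Lemma~\ref{lem:det} or of Lemma~\ref{lem:rand}. Add $\tO(\sqrt k)$ gates that compute $e(G-C)$ by \eqref{eq:degree} and require it to be at most $k$. This verifier accepts nothing if there is no valid clique. Otherwise a normal clique exists by Proposition~\ref{prop:normal}, and it is accepted, with probability at least $9/10$ in the randomized case. We return the instance of Lemma~\ref{lem:graph}(ii).
\end{proof}

The \emph{clique + independent set deletion} problem asks for a clique $C$ with $e(G)-\binom{|C|}2\le k$.

\begin{corollary}
The bounds of Theorem~\ref{thm:split} also hold for clique + independent set deletion.
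\end{corollary}
\begin{proof}
By \cite{bbp} we may assume that $|V|=k^{O(1)}$. Every solution is a valid clique, so by Proposition~\ref{prop:normal} we may look for a normal one. Add the required inequality on $|C|$ to the tester. Return $(\Gamma,e(\Gamma)-\binom\sigma2)$ for the graph of Lemma~\ref{lem:graph}(i), or a trivial no-instance if this parameter is negative.
\end{proof}

\section{Pseudo-split edge deletion and pseudo-split completion}

A graph is \emph{pseudo-split} if it is split, or if it has a clique $C$ whose removal leaves isolated vertices and one $5$-cycle, with the cycle complete to $C$. This class is also closed under complementation. The following observations are essentially in \cite[Section 6]{cao-ke}.

\begin{proposition}\label{prop:pseudo}
An instance $(G,k)$ of pseudo-split edge deletion is a yes-instance if and only if
\begin{enumerate}[i)]
\item $\sed(G)\le k$; or
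\item there are a clique $C$ with $e(G-C)\le k+5$ and distinct vertices $s_1,\dots,s_5\notin C$ such that $C\cup\{s_i,s_{i+1}\}$ is a clique for every $i$, with indices modulo five.
\end{enumerate}
If i) fails, then the vertices $s_1,\dots,s_5$ in ii) induce a $C_5$. Every yes-instance has $\sed(G)\le k+2$.
\end{proposition}
\begin{proof}
Once the clique and the cycle are chosen, the edges to be deleted are those of $G-C$ other than the five cycle edges. This gives the equivalence. If the cycle has a chord, say $s_1s_3$, then the clique $C\cup\{s_1,s_2,s_3\}$ covers at least five edges of $G-C$, and i) holds. In any case, $C\cup\{s_1,s_2\}$ covers at least three.
\end{proof}

\begin{theorem}
For every $\varepsilon>0$, pseudo-split edge deletion and pseudo-split completion have deterministic kernels with $O(k^{3/4+\varepsilon})$ vertices and randomized kernels with $O(k^{3/5+\varepsilon})$ vertices.
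\end{theorem}
\begin{proof}
By \cite{cao-ke} we may assume that $|V|=k^{O(1)}$. We take the disjunction of two verifiers. The first is that of Theorem~\ref{thm:split}, for condition i). For condition ii), apply Section~\ref{sec:split} with $k+5$ in place of $k$. The second verifier guesses $C\sd K$ and five distinct labels $s_i$ outside $C$. It runs a tester on $C$ and on each $C\cup\{s_i,s_{i+1}\}$, and checks by \eqref{eq:degree} that $e(G-C)\le k+5$. Each $s_i$ occurs in the input of some tester, so its label is certified. Acceptance therefore implies ii).

Conversely, suppose that ii) holds and i) fails, and let $S=\{s_1,\dots,s_5\}$. The six cliques are valid for $k+5$, so $C\cup S\subseteq K\cup J$. We make all six normal. A vertex of $K$ isolated in $\Delta$ is universal in $G[K\cup J]$, so it is not on the induced cycle, and we add it to $C$. The vertices of $J$ isolated in $\Delta$ are pairwise nonadjacent and have the same neighborhood in $G[K\cup J]$. If $C$ contains one, then $C\cup S$ contains no other, and we replace it by one of largest degree in $V_0$. Otherwise, we replace those in $S$ by ones in $V_0$; we kept five for this purpose.

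All six testers now accept, with probability $1-O(1/\log k)$ in the randomized case. We return the instance of Lemma~\ref{lem:graph}(ii). By the gap in that lemma and Proposition~\ref{prop:pseudo}, it has the same answer for pseudo-split edge deletion as for split edge deletion.
\end{proof}

\section{A lower bound}\label{sec:lower}

We use the collision argument of Tian, Pan, and Xiao~\cite{tpx}, who adapt it from Fomin and Golovach. What we have to supply is an encoding of $\Omega(k\log k)$ bits in an instance with parameter $O(k)$.

Let $q$ be a power of two, $M=q^3$, and $t=q^4$. A \emph{pattern} is a set $T$ of $t$ cells of an $M\times M$ array, with at most $72q$ cells in each row and each column.

\begin{lemma}\label{lem:pattern}
Consider a circuit with at most $q$ gates that outputs a bit and the address of a cell. Given a pattern $T$, we can construct in polynomial time an instance with parameter $O(t)$ that is a yes-instance if and only if some input yields the bit $1$ and a cell of $T$. This holds for split edge deletion, pseudo-split edge deletion, and clique + independent set deletion.
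\end{lemma}
\begin{proof}
Take the graph of Lemma~\ref{lem:graph}(i), and add two parts of $M$ vertices each, for the rows and the columns. Join a row or column to the old vertices whose assignments are consistent with its address. Join row $i$ to column $j$ if $(i,j)\in T$. The resulting graph $\Gamma_T$ has $p\le q+2$ parts, and it has a clique of order $p$ exactly when the stated input exists. Its $O(q)$ old vertices have degree $O(M)$, and its $2M$ new vertices have degree $O(q)$. So it has $O(t)$ edges, and $(\Gamma_T,e(\Gamma_T)-\binom p2)$ serves for the third problem.

For the other two, let $w_i$ be the larger of $p+3$ and the maximum degree in the $i$th part. Attach pendant vertices so that every vertex of this part has degree $w_i$. The new graph $G$ still has $O(t)$ edges. Put $k=e(G)-\sum_iw_i+\binom p2$, and return a trivial no-instance if $k<0$. A pendant vertex is never needed in a clique that minimizes $e(G-C)$. If a clique $C$ of $\Gamma_T$ meets the parts indexed by $S$, then
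\[
e(G-C)=e(G)-\sum_{i\in S}w_i+\binom{|S|}2 .
\]
This expression drops by at least three with each index added to $S$. So $\sed(G)=k$ if $\Gamma_T$ has a clique of order $p$, and $\sed(G)\ge k+3$ otherwise. By Proposition~\ref{prop:pseudo}, $(G,k)$ serves for both problems.
\end{proof}

\begin{theorem}
Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, there is no deterministic kernel with $o(\sqrt{k\log k})$ vertices for split or pseudo-split edge deletion, for split or pseudo-split completion, or for clique + independent set deletion.
\end{theorem}
\begin{proof}
By complementation it suffices to consider the deletion problems. Suppose that one of them has such a kernel. We may cap its output parameter at the square of the number of output vertices. Instances with parameter $O(t)$ then have only $2^{o(t\log t)}$ possible outputs.

Let $\varphi$ be a formula of size $n$. Choose $q=\Theta(n^2)$, larger than a suitable constant, and let $L=q^5$. Let $h$ be a linear map over $\mathbb F_2$ from strings of length $i\le n$ to addresses of cells. A circuit with at most $q$ gates evaluates $\varphi$ on an assignment and applies $h$ to its first $i$ bits. Two distinct patterns $T$ and $T'$ \emph{collide} for $h$ if the kernel gives the same output on their instances from Lemma~\ref{lem:pattern}. This can be checked in polynomial time. If they collide and $\varphi$ has exactly one satisfying assignment, with prefix $y$ of length $i$, then $h(y)\notin T\sd T'$, since otherwise the two instances would have different answers.

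We claim that for every set $\Lambda$ of $L$ strings of length $i$, there are a map $h$ and colliding patterns contained in $h(\Lambda)$. Call $y\in\Lambda$ \emph{good} if no other string of $\Lambda$ is mapped to its cell, at most $8L/M$ others are mapped to its row, and at most $8L/M$ others to its column. For a random $h$, Markov's inequality shows that $y$ is good with probability at least $1-1/q-1/8-1/8\ge1/2$. Fix $h$ with at least $L/2$ good strings.

Build a pattern by choosing cells of good strings one at a time. At any moment at most $2t/(72q)=M/36$ rows and columns are full, and they contain at most $(M/36)(9L/M)=L/4$ cells of good strings. So each step has at least $L/4-t\ge L/8$ choices. This gives at least $(L/8)^t/t!\ge(q/8)^t=2^{\Omega(t\log t)}$ patterns. Two of them collide, which proves the claim.

Consider the following nondeterministic polynomial-time algorithm. It maintains a list of prefixes, starting from the empty string. For each variable of $\varphi$, it extends every prefix in both ways. While the list has at least $L$ strings, it guesses $h$ and colliding patterns $T,T'$, and removes the strings mapped into $T\sd T'$. It rejects if no string is removed; by the claim, a successful guess always exists. At the end it accepts if no string in the list satisfies $\varphi$.

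The algorithm accepts every unsatisfiable formula. It accepts no formula with exactly one satisfying assignment, because the prefixes of that assignment are never removed. The reduction of Valiant and Vazirani~\cite{vv} keeps unsatisfiable formulas unsatisfiable, and makes a satisfiable formula uniquely satisfiable with probability $\Omega(1/n)$. By a union bound, there are polynomially many random strings such that, for every satisfiable formula of size $n$, one of them succeeds. With these strings as advice, we accept $\varphi$ if the algorithm accepts all the resulting formulas. This puts unsatisfiability in $\mathrm{NP/poly}$.
\end{proof}

\end{document}
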